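\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\title{$\Pi^1_1$ conservation and non-conservation\\ of variable word theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\BSig}{\mathsf{B}\Sigma^0}
\newcommand{\ISig}{\mathsf{I}\Sigma^0}
\newcommand{\CSig}{\mathsf{C}\Sigma^0}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\OVW}{\mathsf{OVW}}
\newcommand{\CSL}{\mathsf{CSL}}
\newcommand{\CCSL}{\mathsf{CCSL}}
\newcommand{\NN}{\mathbb{N}}
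\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\ar}[1]{\xrightarrow{\,#1\,}}

\begin{document}
\maketitle

\begin{abstract}
The Ordered Variable Word theorem ($\OVW$) is about colorings of words, and the Carlson-Simpson lemma $\CSL^1$ is about colorings of words with one variable. Le Hou\'erou and Levy Patey proved that $\OVW$ is $\forall\Pi^0_4$-conservative over $\RCA_0+\BSig_2$. Patey improved this to $\Pi^1_1$ conservation, and asked whether the same holds for $\CSL^1$ with two colors and for the tree theorem for pairs $\TT^2_2$.

We prove that $\WKL_0+\OVW$ remains $\Pi^1_1$-conservative over $\RCA_0+\BSig_2$ when one adds both the cohesive part of $\CSL^1$ and $\CSL^1$ for two colors and one letter. A second letter destroys conservation: $\TT^2_2$ proves a $\Pi_5$ sentence that is unprovable even in $\RCA_0+\ISig_2$. Both of Patey's questions thus have negative answers. We also prove that the first-order part of the unrestricted $\CSL^1$ is exactly $\mathsf{B}\Sigma_3$, and that its two-color case is $\Pi^1_1$-conservative over $\RCA_0+\BSig_2+\neg\ISig_2$.
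\end{abstract}

\section{Introduction}

Partition theorems for trees and words ask for a monochromatic copy of a branching structure, where Ramsey's theorem only asks for an infinite set. A basic example is the \emph{tree theorem for pairs} $\TT^2_\ell$ of Chubb, Hirst and McNicholl~\cite{chm}: every $\ell$-coloring of the comparable pairs of $2^{<\NN}$ has a homogeneous set which is order-isomorphic to $2^{<\NN}$.

This article measures what such theorems prove about the integers. We work in reverse mathematics, and refer to~\cite{simpson} for the systems $\RCA_0$, $\WKL_0$ and $\ACA_0$, and to~\cite{hp} for the induction and collection schemes $\ISig_n$ and $\BSig_n$.

\subsection{Variable word theorems}

Let $A$ be a finite non-empty alphabet. A \emph{1-variable word} is a word over $A\sqcup\{\star\}$ in which $\star$ occurs. An \emph{$\omega$-variable word} is an infinite word $W$ over $A\sqcup\{x_0,x_1,\dots\}$ in which every $x_i$ occurs, the first occurrences being in increasing order. It is \emph{ordered} if all occurrences of $x_i$ precede those of $x_{i+1}$. For a finite word $u$, we obtain $W[u]$ by cutting $W$ before the first $x_{|u|}$ and replacing each $x_i$ with $u(i)$.

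\begin{theorem}[Carlson and Simpson~\cite{cs}]
Let $A$ be a finite alphabet.
\begin{enumerate}
\item[(1)] For every finite coloring of $A^{<\NN}$, there is an ordered $\omega$-variable word $W$ such that $\{W[u]:u\in A^{<\NN}\}$ is monochromatic.
\item[(2)] For every finite coloring of the 1-variable words, there is an $\omega$-variable word $W$ such that $\{W[u]:u\text{ is a 1-variable word}\}$ is monochromatic.
\end{enumerate}
\end{theorem}

Statement (1) is $\OVW$. We write $\CSL^1_\ell(k)$ for statement (2) with $\ell$ colors and $|A|=k$. An omitted parameter is universally quantified. Over $\RCA_0$, $\CSL^1_\ell(1)$ implies Ramsey's theorem for pairs $\RT^2_\ell$ (see~\cite{lp26}), and $\CSL^1_\ell(2)$ implies $\TT^2_\ell$.

A coloring $f$ of the 1-variable words is \emph{stable} if for every $\sigma\in A^{<\NN}$ there is a color $F(\sigma)$ such that $f(\sigma{\star}\tau)=F(\sigma)$ for all sufficiently long words $\tau$ over $A\sqcup\{\star\}$. We call $F$ the \emph{limit} of $f$. The \emph{cohesive Carlson-Simpson lemma} $\CCSL^1$ says that for every finite alphabet and every finite coloring $f$ of the 1-variable words, there is an $\omega$-variable word $W$ such that $u\mapsto f(W[u])$ is stable.

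Liu and Patey~\cite{liupatey} proved that computable instances of $\OVW$ have low$_2$ solutions. They also showed, by way of a cohesive version, that $\CSL^1$ does not imply $\ACA_0$, whereas its analogues for two or more variables are equivalent to $\ACA_0$.

\subsection{First-order parts and conservation}

Le Hou\'erou and Levy Patey~\cite{lp24} proved that $\WKL_0+\OVW$ is $\forall\Pi^0_4$-conservative over $\RCA_0+\BSig_2$. They later proved the same for $\WKL_0+\CSL^1_2$~\cite{lp26}. Full $\Pi^1_1$ conservation over $\RCA_0+\BSig_2$ was obtained by Hwang~\cite{hwang} for $\RT^2_2$ and by Patey~\cite{patey} for $\OVW$. Patey then asked whether it holds for $\CSL^1_2$ and for $\TT^2_2$~\cite[Questions 4.1 and 4.2]{patey}.

Throughout, $\Gamma$ is one of the schemes $\BSig_n$, $\ISig_n$ with $n\geq2$, and $n$ is called its \emph{level}. For $\Gamma=\BSig_2$, our first theorem extends the main theorem of~\cite{lp24} and the theorems of Hwang and Patey.

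\begin{theorem}\label{thm:main}
$\WKL_0+\Gamma+\OVW+\CCSL^1+\CSL^1_2(1)$ is $\Pi^1_1$-conservative over $\RCA_0+\Gamma$.
\end{theorem}

At level~2, the restriction to one letter is necessary. The \emph{cardinality scheme} $\CSig_3$ says that for no $\Sigma^0_3$ formula $\varphi$ and no $a$ do we have
\begin{equation}\label{eq:card}
\forall x\,\exists e<a\ \varphi(x,e)\quad\text{and}\quad\forall x,x',e\ \bigl(\varphi(x,e)\wedge\varphi(x',e)\to x=x'\bigr).
\end{equation}

\begin{theorem}\label{thm:negative}
$\RCA_0+\TT^2_2$ proves $\CSig_3$. Hence neither $\TT^2_2$ nor $\CSL^1_2(2)$ is $\Pi_5$-conservative over $\RCA_0+\BSig_2$ or over $\RCA_0+\ISig_2$.
\end{theorem}

This answers both questions of Patey negatively. It also shows that the class $\forall\Pi^0_4$ in~\cite{lp26} is optimal, and that $\TT^2_2$ and $\RT^2_2$ have different first-order parts. The next two theorems confine the obstruction to models of $\ISig_2+\neg\BSig_3$.

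\begin{theorem}\label{thm:notisig}
$\WKL_0+\OVW+\CSL^1_2+\neg\ISig_2$ is $\Pi^1_1$-conservative over $\RCA_0+\BSig_2+\neg\ISig_2$.
\end{theorem}

\begin{theorem}\label{thm:bsig3}
If $\Gamma$ has level at least 3, then $\WKL_0+\Gamma+\OVW+\CSL^1$ is $\Pi^1_1$-conservative over $\RCA_0+\Gamma$.
\end{theorem}

It follows that the first-order part of $\CSL^1$ is $\mathsf{B}\Sigma_3$. For $\forall\ell\,\RT^2_\ell$, this is a theorem of Slaman and Yokoyama~\cite{sy}.

Several ingredients of the conservation proofs come from earlier work. The separation into a cohesive step and a $\Delta^0_2$ step is that of Cholak, Jockusch and Slaman~\cite{cjs}, which Liu and Patey~\cite{liupatey} carried over to $\CSL^1$. From~\cite{liupatey,patey} we take the plan of keeping many stems alive, deciding the jump in blocks, and choosing a path by weak K\"onig's lemma relative to the jump. Product colorings built from right to left appear in~\cite{shelah,lp24}. The main addition is Lemma~\ref{lem:key}. It shows that the stems which decide a block of the jump form a family with a Ramsey property, so that a $\Delta^0_2$ coloring can be dealt with after the jump has been controlled. We quote Hwang's theorem from~\cite{patey}. The one-letter ordered case of our argument amounts to that theorem, and we claim no novelty for it.

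\subsection{Organization of the paper}

Section~\ref{sec:largeness} sets up a calculus for pieces of variable words, and a notion of largeness for families of pieces. Section~\ref{sec:jump} uses it to control the jump. Section~\ref{sec:words} adds solutions of the variable word theorems to a model, and Section~\ref{sec:tree} derives the cardinality scheme from $\TT^2_2$. The four theorems above are deduced in Section~\ref{sec:consequences}.

\section{Segments and largeness}\label{sec:largeness}

We work in $\RCA_0$, with a finite alphabet $A$ containing a letter $0$. Two settings are treated at once. In the \emph{ordered setting} let $\Lambda=A$, and in the \emph{unordered setting} let $\Lambda=A\sqcup\{\star\}$. A statement which mentions no setting holds in both.

\begin{definition}[Segment]
A \emph{segment} on $[n,m)$ is a sequence $v=(v(p))_{n\leq p<m}$ with $v(p)\in A\sqcup\{x_q:q\leq p\}$. It \emph{starts} at $n$ and \emph{ends} at $m$. A position $p$ is a \emph{pivot} if $v(p)=x_p$, and $v$ is \emph{constant} if it has no pivot. In the ordered setting, we also require that if $v(p)=x_q$, then $q$ is the largest pivot of $v$ not exceeding $p$.

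Let $[v]$ be the set of $t\in\Lambda^m$ such that $t(p)=v(p)$ whenever $v(p)\in A$, and $t(p)=t(q)$ whenever $v(p)=x_q$. A \emph{leaf} of $v$ is a constant segment $\tau$ on $[n,m)$ with $[\tau]\subseteq[v]$.
\end{definition}

A pivot opens a variable, and any other $x_q$ copies position $q$. For example, the unordered segment $v=x_0x_20x_2$ on $[1,5)$ has the single pivot $2$, and $[v]=\{aab0b:a,b\in\Lambda\}$.

Every segment $v$ has a leaf $v^0$, obtained by replacing $x_q$ with $0$ for each pivot~$q$. We write $v\uh p$ for the restriction of $v$ to $[n,p)$. If $v$ ends at $m$ and $z$ starts at $m$, the concatenation $vz$ is a segment, and $[vz]=\{t\in[z]:t\uh m\in[v]\}$.

Infinite segments, on $[n,\infty)$, are defined in the same way. Segments are finite unless we say otherwise. By following the copies, a segment $G$ on $[0,\infty)$ with infinitely many pivots $p_0<p_1<\cdots$ yields an $\omega$-variable word $W$ such that
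\begin{equation}\label{eq:word}
[G\uh p_k]=\{W[u]:u\in\Lambda^k\}\quad\text{for all }k.
\end{equation}
In the ordered setting, $W$ is ordered.

\begin{definition}[Type]\label{def:arrow}
A \emph{type at $n$} is a coloring of $\Lambda^n$. Let $v$ be a segment on $[n,m)$. A word $t\in[v]$ is \emph{new} for $v$ if it contains $\star$ and its first $\star$ lies in $[n,m)$. Its \emph{root} is then the part preceding that first $\star$. For types $c$ at $n$ and $d$ at $m$, we write $c\ar{v}d$ if
\begin{enumerate}
\item[(a)] $d(t)=c(t\uh n)$ for every $t\in[v]$ which is not new;
\item[(b)] $d(t)=d(t')$ for all new $t,t'\in[v]$ with the same root.
\end{enumerate}
\end{definition}

In the ordered setting no word is new, so only (a) matters.

\begin{lemma}\label{lem:arrows}
\begin{enumerate}
\item[(1)] If $c\ar{v}d$ and $d\ar{z}e$, then $c\ar{vz}e$.
\item[(2)] If $c\ar{v}d$ and $\pi$ is a map on colors, then $\pi c\ar{v}\pi d$.
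\item[(3)] If $\tau$ is constant, then for each $d$ there is exactly one $c$ with $c\ar{\tau}d$.
\item[(4)] If $c\ar{v}d$, then $c\ar{\tau}d$ for each leaf $\tau$ of $v$. In particular, every value of $c$ is a value of $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $v$ be on $[n,m)$ and $t\in[vz]$. If $t$ is not new for $vz$, then $e(t)=d(t\uh m)=c(t\uh n)$. If its first $\star$ lies in $[n,m)$, then $e(t)=d(t\uh m)$, which depends only on the root by (b) for $v$. Otherwise $t$ is new for $z$, and (b) for $z$ applies. Item (2) is clear. For (3) and (4), a constant segment $\tau$ starting at $n$ has no new words, and each word of $\Lambda^n$ has exactly one extension in $[\tau]$.
\end{proof}

If $g$ is a coloring of words over $\Lambda$, we write $g_p$ for its restriction to $\Lambda^p$.

\begin{definition}
Let $c$ be a type at $n$. A finite or infinite segment $v$ starting at $n$ is \emph{$(g,c)$-homogeneous} if $c\ar{v\uh p}g_p$ for every pivot $p$ of $v$. A segment $v$ on $[n,m)$ is \emph{$(g,c)$-closed} if it is $(g,c)$-homogeneous and $c\ar{v}g_m$.
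\end{definition}

The restriction of a homogeneous segment to one of its pivots is closed. By Lemma~\ref{lem:arrows}, if $v$ is $(g,c)$-homogeneous, $c\ar{v}d$, and $z$ is $(g,d)$-closed, then $vz$ is $(g,c)$-closed.

\begin{definition}[Density]
A set $\D$ of non-constant segments is \emph{dense} if
\begin{itemize}
\item every concatenation $wvz$ of segments with $v\in\D$ belongs to $\D$;
\item for every $n$ and every finite coloring $g$ of $\Lambda^{<\NN}$, there is a type $c$ at $n$ such that $\D$ contains a $(g,c)$-closed segment.
\end{itemize}
\end{definition}

We need one case of the finite Carlson-Simpson theorem, which is provable in $\RCA_0$ (see~\cite[Theorem 4.3]{lp24}). For every finite coloring of the words over a finite alphabet $B$, there are a word $\sigma$ and a 1-variable word $w$ beginning with its variable such that $\sigma$ and all the words $\sigma w[b]$, $b\in B$, have the same color. Here $w[b]$ is $w$ with $b$ in place of the variable.

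\begin{lemma}\label{lem:dense0}
The set $\D_0$ of all non-constant segments is dense.
\end{lemma}
\begin{proof}
Fix $n$ and $g$. Let $B=A$ in the ordered setting, and $B=A\sqcup\{x_q:q<n\}$ in the unordered one. View a word $\tau$ over $B$ as a constant segment starting at $n$, and color it by the type $c$ such that $c\ar{\tau}g_{n+|\tau|}$. Take $\sigma$ and $w$ as above, with common color $c$. Let $p=n+|\sigma|$ and $z=\sigma w[x_p]$. The only pivot of $z$ is $p$, and $c\ar{\sigma}g_p$.

Let $t\in[z]$. If $t(p)\in A$, then $t\in[\sigma w[t(p)]]$. If $t(p)=\star$ and $t$ is not new, then $t(q)=\star$ for some $q<n$, and $t\in[\sigma w[x_q]]$. In both cases $g(t)=c(t\uh n)$. A new word has its first $\star$ at $p$, so it is determined by its root. Hence $z$ is $(g,c)$-closed.
\end{proof}

\subsection{Large families}

\begin{definition}[Largeness]
Let $P$ be a coloring of $\Lambda^{\leq m}$. A segment $v$ on $[n,m)$ is \emph{$P$-regular} if there are types $b,b'$ at $n$ such that $v$ is $(P,b)$-homogeneous and $b'\ar{v}P_m$. For $K\geq1$, a set of segments on $[n,m)$ is \emph{$K$-large} if it has a $P$-regular member for every $P:\Lambda^{\leq m}\to K$.
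\end{definition}

A $K$-large set is non-empty, and largeness is preserved by enlarging the set or decreasing $K$. Recall that $\RCA_0^*$ is $\RCA_0$ with $\ISig_1$ replaced by $\Delta^0_0$-induction and the totality of exponentiation~\cite{ss}. It proves $\BSig_1$. Adding weak K\"onig's lemma gives $\WKL_0^*$.

\begin{lemma}[$\RCA_0^*$, ordered setting]\label{lem:product}
Let $n_0<\dots<n_N$ and $F:A^{\leq n_N}\to\ell$. For $j<N$, let $\F_j$ be an $\ell^N$-large set of non-constant segments on $[n_j,n_{j+1})$. Then there are $v_j\in\F_j$ and $b_j:A^{n_0}\to\ell$ such that, with $v=v_0\cdots v_{N-1}$,
\[
b_j\ar{v\uh p}F_p\quad\text{for every $j<N$ and every pivot $p$ of $v_j$.}
\]
This property persists if some of the $v_j$ are replaced by leaves.
\end{lemma}
\begin{proof}
We use induction on the number of intervals, adding intervals on the left. All objects involved have an elementary bound. Suppose that $v_1,\dots,v_{N-1}$ and types $b'_1,\dots,b'_{N-1}$ at $n_1$ work for the last $N-1$ intervals. Let $P$ equal $F$ on $A^{<n_1}$ and $(b'_1,\dots,b'_{N-1})$ on $A^{n_1}$, coding each kind of value below $\ell^N$. Choose a $P$-regular $v_0\in\F_0$. Its two witnessing types are the required $b_0$ and $(b_1,\dots,b_{N-1})$, by Lemma~\ref{lem:arrows}. Passing to leaves only shrinks the sets $[v\uh p]$.
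\end{proof}

\begin{lemma}[Ordered setting]\label{lem:dense1}
Let $n_0<n_1<\cdots$, and for each $j\in\NN$ let $\F_j$ be a $(j+1)$-large set of non-constant segments on $[n_j,n_{j+1})$. Then the set of concatenations $wvz$ of segments with $v\in\bigcup_j\F_j$ is dense.
\end{lemma}
\begin{proof}
Fix $n$ and $g:A^{<\NN}\to\ell$. Let $N=\ell^{|A|^n}+1$, and take $i\geq\ell^N$ with $n_i\geq n$. Lemma~\ref{lem:product}, applied to $g$, gives $v_j$ and $b_j$ for $i\leq j<i+N$. There are $j<k$ such that $b_j$ and $b_k$ agree on all words $s0^{n_i-n}$ with $s\in A^n$. Let $c(s)$ be their common value, and let $p$ be the first pivot of $v_k$. Then
\[
0^{n_i-n}\,v_i^0\cdots v_{j-1}^0\,v_j\,v_{j+1}^0\cdots v_{k-1}^0\,(v_k\uh p)
\]
is $(g,c)$-closed and has the required form.
\end{proof}

\section{Controlling the jump}\label{sec:jump}

In the following lemma, $\rho(v)$ should be read as the number of $\Sigma^0_1$ facts, from a finite list, that $v$ has made true. Condition (ii) then says that $v$ decides the whole list, provided that its continuation is homogeneous for a refined coloring.

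\begin{lemma}[$\WKL_0$]\label{lem:key}
Let $g:\Lambda^{<\NN}\to\ell$, $n\leq x$ and $K\geq1$. Let $\rho$ map the segments starting at $n$ to $\{0,\dots,a\}$, with $\rho(v)\leq\rho(vz)$ for all $v,z$. Then there are $m\geq x$, $L$, and $h:\Lambda^{<\NN}\to L$ with the following property, where $g^+=(g,h)$ and $\pi:\ell\times L\to\ell$ is the projection.

For every $c:\Lambda^m\to\ell\times L$ which admits a $(g^+,c)$-closed segment, there is $e:\Lambda^n\to\ell$ such that the set $\F(e,c)$ of segments $v$ on $[n,m)$ satisfying (i) and (ii) is $K$-large:
\begin{enumerate}
\item[(i)] $v$ is $(g,e)$-homogeneous and $e\ar{v}\pi c$;
\item[(ii)] $\rho(vz)=\rho(v)$ for every $(g^+,c)$-closed segment $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r=\ell^{|\Lambda|^n}$ be the number of possible types $e$, and let $R=K^r$. By the finite Ramsey theorem, fix $N$ such that every coloring of $[N]^2$ with $r\cdot R^{|\Lambda|^n}$ colors has a homogeneous set of size $a+2$. Let $L=(\ell R^N)^N$. Note that $L$ is chosen before $m$.

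For $y\geq m$ and $h:\Lambda^{\leq y}\to L$, define $\F_y(e,c)$ like $\F(e,c)$, with (ii) restricted to the $z$ ending at or before $y$. Call $h$ \emph{$(m,y)$-suitable} if, for every $c$ which admits a $(g^+,c)$-closed segment ending at or before $y$, some $\F_y(e,c)$ is $K$-large. This is decidable, and is preserved when $y$ is decreased and $h$ restricted.

Suppose that for some $m\geq x$ there are $(m,y)$-suitable colorings for all $y\geq m$. Weak K\"onig's lemma gives $h:\Lambda^{<\NN}\to L$ all of whose restrictions are suitable. By $\ISig_1$, for all large $y$ we have $\F_y(e,c)=\F(e,c)$ for all $e$ and $c$. So $h$ is as required.

Otherwise, primitive recursion gives $x=m_0<m_1<\dots<m_N$ such that no coloring is $(m_j,m_{j+1})$-suitable for any $j<N$. We derive a contradiction in three steps.

\smallskip
\emph{Step 1: choosing types from right to left.} For $j=N-1,\dots,0$, we define a coloring $h^j$ of $\Lambda^{\leq m_{j+1}}$, a type $c^j$ at $m_j$, and $P^j:\Lambda^{\leq m_j}\to R$. Let $h^{N-1}$ be constant. For $j<N-1$, let
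\[
h^j(s)=\bigl\langle c^{j+1}(\bar s),\ P^{j+1}(\bar s),\ (P^k(s))_{j<k<N}\bigr\rangle,\qquad\text{where }\bar s=s0^{m_{j+1}-|s|}.
\]
The values of $c^{j+1}$ will be values of $(g,h^{j+1})$. Each step therefore multiplies the number of values by at most $\ell R^N$, and we may regard $h^j$ as an $L$-coloring.

Since $h^j$ is not $(m_j,m_{j+1})$-suitable, there is a type $c^j$ with two properties. First, the set $Z_j$ of $((g,h^j),c^j)$-closed segments ending at or before $m_{j+1}$ is non-empty. By Lemma~\ref{lem:arrows}(4), this justifies the remark about values. Second, for each $e$ there is $P_e:\Lambda^{\leq m_j}\to K$ such that $\F_{m_{j+1}}(e,c^j)$ has no $P_e$-regular member. Let $P^j$ be the product of these $r$ colorings. Then
\begin{equation}\label{eq:bad}
\text{no $P^j$-regular segment belongs to any }\F_{m_{j+1}}(e,c^j).
\end{equation}
Note that $Z_j$ contains a constant segment, since we can cut a non-constant member at its first pivot.

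\smallskip
\emph{Step 2: pulling the types back to $n$.} For $z\in Z_j$, let $\bar z$ be $z$ padded with zeros up to $m_{j+1}$. A \emph{$k$-chain} is a segment $0^{m_0-n}\bar z_0\cdots\bar z_{k-1}$ on $[n,m_k)$ with $z_j\in Z_j$ for all $j<k$. We claim that for each $k<N$ there is a type $\gamma^k$ at $n$ such that
\begin{equation}\label{eq:chain}
\gamma^k\ar{w}(c^k,P^k_{m_k})\quad\text{for every $k$-chain }w.
\end{equation}
For $k=0$, use Lemma~\ref{lem:arrows}(3). Suppose the claim holds for $k<N-1$, and let $z\in Z_k$ end at $p$. Then $c^k\ar{z}(g,h^k)_p$. The first two entries of $h^k_p$ form a type $d$ with
\[
d\ar{0^{m_{k+1}-p}}(c^{k+1},P^{k+1}_{m_{k+1}}).
\]
Let $\gamma^{k+1}$ consist of the corresponding two entries of $\gamma^k$. This does not depend on $z$, and Lemma~\ref{lem:arrows}(1,2) gives \eqref{eq:chain} for $k+1$.

The values of $\gamma^j$ have an entry corresponding to $g$ and, for each $k>j$, an entry corresponding to the term $P^k(s)$ of $h^j$. Call the resulting types $e^j:\Lambda^n\to\ell$ and $b^{j,k}:\Lambda^n\to R$. For every $j$-chain $w$, every $z\in Z_j$ and every pivot $p$ of $z$, Lemma~\ref{lem:arrows} gives
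\begin{equation}\label{eq:entries}
e^j\ar{w}\pi c^j,\qquad e^j\ar{w(z\uh p)}g_p,\qquad b^{j,k}\ar{w(z\uh p)}P^k_p.
\end{equation}

\smallskip
\emph{Step 3: increasing $\rho$ from left to right.} Color each pair $j<k<N$ by $(e^j,b^{j,k})$. Take a homogeneous set of size $a+2$, with color $(e,b)$, and remove its maximum. We get a set $E$ of size $a+1$ such that $e^j=e$ for $j\in E$, and $b^{j,k}=b$ for $j<k$ in $E$.

We build an $N$-chain. For $k\notin E$, choose a constant $z_k\in Z_k$. For $k\in E$, let $w$ be the $k$-chain built so far. All its pivots lie in segments $z_j$ with $j\in E$ and $j<k$. By \eqref{eq:entries}, $w$ satisfies (i) for $(e,c^k)$ and is $(P^k,b)$-homogeneous. By \eqref{eq:chain}, it is then $P^k$-regular. By \eqref{eq:bad}, it fails the restricted form of (ii), so we can choose $z_k\in Z_k$ with $\rho(wz_k)>\rho(w)$.

Along this chain $\rho$ increases at least $a+1$ times, which is impossible.
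\end{proof}

\subsection{Models and block systems}

From now on $M$ is a countable first-order structure. For $X\subseteq M$, let $M[X]$ be the second-order structure whose sets are the $\Delta^0_1(X)$-definable subsets of $M$. We write $Y\leq_TX$ if $Y$ is one of these sets, and $X'$ for the universal $\Sigma^0_1(X)$ set. An \emph{$\omega$-extension} adds sets and keeps the first-order part. Let $\Gamma^-$ be $\Gamma$ with its level lowered by one. We use the following standard facts.

\begin{enumerate}
\item[(F1)] If $M[X]\models\RCA_0+\Gamma$, then $M[X']\models\RCA_0^*+\Gamma^-$, and its sets are the $\Delta^0_2(X)$ sets. Conversely, if $M[Z]\models\RCA_0^*+\Gamma^-$ and $X,X'\leq_TZ$, then $M[X]\models\RCA_0+\Gamma$. See~\cite{hp,fkwy}.
\item[(F2)] Let $\Theta$ be $\BSig_n$ or $\ISig_n$ with $n\geq1$. Every $M[X]\models\RCA_0^*+\Theta$ has an $\omega$-extension satisfying $\WKL_0^*+\Theta$. This is due to Simpson and Smith~\cite{ss} for $\BSig_1$, to Harrington for $\ISig_1$ (see~\cite{simpson}), and to H\'ajek~\cite{hajek} for $n\geq2$.
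\item[(F3)] In a model of $\WKL_0$, for every set $X$ there is a set $S=\bigoplus_iS_i$ such that $(M,\{S_i:i\in M\})$ is a model of $\WKL_0$ containing $X$~\cite[Section VIII.2]{simpson}.
\item[(F4)] A model of $\RCA_0^*+\neg\ISig_1$ contains an unbounded set $C$ and a number $b$ such that every finite subset of $C$ has fewer than $b$ elements. See~\cite{kky}.
\end{enumerate}

In a model of $\RCA_0^*$, an unbounded set is enumerated increasingly as $(n_j)_{j\in J}$, where $J$ is a $\Sigma^0_1$-definable cut, possibly all of $M$. A further sequence $(y_j)_{j\in J}$ is represented by the set $\{\langle n_j,y_j\rangle:j\in J\}$. Compactness is available along $J$:

\begin{lemma}[$\WKL_0^*$]\label{lem:compact}
Let $(E_j)_{j\in J}$ be a sequence of finite sets. Let $T$ be a set of sequences $(y_j)_{j<k}$ with $y_j\in E_j$, which is closed under initial segments and has a member of each length $k\in J$. Then some sequence $(y_j)_{j\in J}$ has all its finite initial segments in $T$.
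\end{lemma}
\begin{proof}
Write the elements of $E_j$ as binary strings of a common length greater than $n_j$. The binary strings whose complete pieces spell a member of $T$ form a tree. It has strings of every length because the $n_j$ are unbounded. Take a path.
\end{proof}

\begin{definition}
A \emph{block system} is a sequence $(n_j,\F_j)_{j\in J}$, where $0=n_0<n_1<\cdots$ is unbounded in $M$ and $\F_j$ is a non-empty set of non-constant segments on $[n_j,n_{j+1})$. A \emph{selection} is an infinite segment $G=v_0v_1\cdots$ such that each $v_j$ is a member of $\F_j$ or a leaf of one, and $v_j\in\F_j$ for cofinally many $j\in J$.
\end{definition}

\begin{proposition}\label{prop:system}
Let $M[X]\models\RCA_0+\Gamma$. Let $g\leq_TX$ be a finite coloring of $\Lambda^{<M}$, and let $\D\leq_TX$ be dense in every $\omega$-extension of $M[X]$ satisfying $\RCA_0$. Let $C\leq_TX'$ be unbounded, and let $K\geq1$ be in $M$.

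Then there are $Z\geq_TX'$ with $M[Z]\models\RCA_0^*+\Gamma^-$ and a block system $(n_j,\F_j)_{j\in J}$ in $M[Z]$ such that each $\F_j$ is a $(K+j)$-large subset of $\D$, and each $[n_j,n_{j+1})$ meets $C$. Moreover, every selection $G=v_0v_1\cdots$ with $M[Z\oplus G]\models\RCA_0^*+\Gamma^-$ satisfies:
\begin{enumerate}
\item[(1)] for each $j\in J$, the tail $v_jv_{j+1}\cdots$ is $(g,c)$-homogeneous for some $c$;
\item[(2)] $(G\oplus X)'\leq_TZ\oplus G$, and hence $M[G\oplus X]\models\RCA_0+\Gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
By (F2) and (F3), take $S\geq_TX$ such that $M[S]\models\RCA_0+\Gamma$ and $S$ codes a model $\mathcal S\models\WKL_0$ containing $X$. By (F1) and (F2), take an $\omega$-extension $\mathcal Z\models\WKL_0^*+\Gamma^-$ of $M[S']$.

Write $e\in(G\oplus X)'$ in the normal form $\exists y\,\theta(e,G\uh y,X\uh y)$, with $\theta$ bounded. A segment $w$ on $[0,m)$ \emph{verifies} $e$ if $\theta(e,w\uh y,X\uh y)$ holds for some $y\leq m$. For $v$ starting at $n$, count the pairs $(w,e)$ such that $w$ is a segment on $[0,n)$, $e<n$, and $wv$ verifies $e$. Add $1$ if $v\in\D$, and call the result $\rho_n(v)$. The function $\rho_n$ belongs to $\mathcal S$ and is bounded. Each of the events counted persists under extension of $v$. So $\rho_n$ is monotone, and $\rho_n(vz)=\rho_n(v)$ means that the same events hold for $v$ and for $vz$.

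\smallskip
\emph{The stages.} Stage $j$ consists of $n_j$, a number of colors $\ell_j$, and an $S$-index of a coloring $g^j:\Lambda^{<M}\to\ell_j$. Start with $n_0=0$ and $g^0=g$. Given stages $0,\dots,j$, let $x$ be the least number which exceeds both the code of this sequence of stages and some element of $C$ above $n_j$. Apply Lemma~\ref{lem:key} in $\mathcal S$ to $g^j$, $n_j$, $x$, $K+j$ and $\rho_{n_j}$. Let stage $j+1$ be the least triple such that $m=n_{j+1}$ and $g^+=g^{j+1}$ satisfy its conclusion. Write $\F_j(e,c)$ for the corresponding families.

That conclusion is built from $\Sigma^0_1(S)$ formulas by connectives and bounded quantifiers, so it is decided by $S'$. Hence the set of finite initial sequences of stages belongs to $\mathcal Z$. Let $J$ be the set of $j$ for which stage $j$ exists. It is an initial segment closed under successor. If the $n_j$ were bounded, the codes of all sequences of stages would be bounded too. Then $J$ would have a maximum, by bounded induction in $\mathcal Z$. So the $n_j$ are unbounded.

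\smallskip
\emph{The types.} Call a sequence of types $c^j:\Lambda^{n_j}\to\ell_j$ \emph{admissible} if $\F_j(c^j,c^{j+1})$ is a $(K+j)$-large subset of $\D$ for any two consecutive terms. Call a type $c$ at $n_j$ \emph{rich} if $\D$ contains a $(g^j,c)$-closed segment. Both notions are decided by $S'$. By density, there is a rich type at every $n_j$.

Let $c$ be a rich type at $n_{j+1}$, with witness $z$. Lemma~\ref{lem:key} gives $e$ such that $\F_j(e,c)$ is $(K+j)$-large. Let $v$ be any member. Since $vz\in\D$ and $\rho_{n_j}(vz)=\rho_{n_j}(v)$, we have $v\in\D$. Moreover $vz$ is $(g^j,e)$-closed, so $e$ is rich. By bounded downward induction in $\mathcal Z$, there is an admissible sequence $(c^0,\dots,c^k)$ for each $k\in J$. Lemma~\ref{lem:compact} gives an admissible sequence $(c^j)_{j\in J}$ in $\mathcal Z$. Let $Z$ be its join with $S'$, and let $\F_j=\F_j(c^j,c^{j+1})$.

\smallskip
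\emph{The selections.} Let $G$ be as in the statement. For each $k$, the segment $v_k$ is $(g^k,c^k)$-homogeneous and $c^k\ar{v_k}\pi c^{k+1}$. This is condition (i) for members of $\F_k$, and follows from Lemma~\ref{lem:arrows}(4) for leaves. For $j\leq k$, the coloring $g^j$ is a projection of $g^k$. Projecting and composing these arrows, by bounded induction in $M[Z\oplus G]$, shows that $v_jv_{j+1}\cdots$ is $(g^j,c^j)$-homogeneous. One more projection gives (1).

For (2), given $e$, search for $j$ with $n_j>e$ and $v_j\in\F_j$. We claim that $e\in(G\oplus X)'$ if and only if $G\uh n_{j+1}$ verifies $e$. Indeed, if $e\in(G\oplus X)'$, then $G\uh p$ verifies $e$ for some pivot $p\geq n_{j+1}$. The restriction $z$ of $G$ to $[n_{j+1},p)$ is $(g^{j+1},c^{j+1})$-closed. Hence $\rho_{n_j}(v_jz)=\rho_{n_j}(v_j)$, and the pair $(G\uh n_j,e)$ is already counted for $v_j$. The converse is clear. Thus $(G\oplus X)'\leq_TZ\oplus G$, and (F1) applies.
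\end{proof}

Unless we specify them, we take $C=M$ and $K=2$. There is always a selection $G\leq_TZ$, obtained by taking the least member of every $\F_j$. We call it the \emph{least selection}.

\section{Variable word theorems}\label{sec:words}

In this section $M[X]\models\RCA_0+\Gamma$. We say that a set $W$ \emph{preserves $\Gamma$} if $M[W\oplus X]\models\RCA_0+\Gamma$.

\begin{proposition}\label{prop:ovw}
Every instance $f\leq_TX$ of $\OVW$ or of $\CCSL^1$ has a solution which preserves $\Gamma$.
\end{proposition}
\begin{proof}
Use the ordered setting for $\OVW$ and the unordered setting for $\CCSL^1$. In the latter case, extend $f$ by $0$ on $A^{<M}$. Apply Proposition~\ref{prop:system} to $f$ and $\D_0$, and let $G$ be the least selection. It preserves $\Gamma$. In particular its pivots form a sequence $(p_k)_{k\in M}$, and \eqref{eq:word} gives an $\omega$-variable word $W$. A type at $0$ is a single color, so in the ordered setting $W$ is a solution to $\OVW$.

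In the unordered setting, fix $\sigma\in A^{<M}$ and $j$ with $n_j>p_{|\sigma|}$. Let $u,u'$ extend $\sigma\star$, with $n_j\leq p_{|u|}\leq p_{|u'|}$, and let $u''=u'\uh|u|$. The words $W[u']$ and $W[u'']$ have the same restriction to $n_j$, and it contains $\star$. They have the same color by Definition~\ref{def:arrow}(a), since the tail of $G$ starting at $n_j$ is homogeneous. The words $W[u'']$ and $W[u]$ are new for $G\uh p_{|u|}$, with root $W[\sigma]$. They have the same color by Definition~\ref{def:arrow}(b), since $G$ is homogeneous. Hence $u\mapsto f(W[u])$ is stable.
\end{proof}

We now use the freedom left in the choice of a selection to handle $\Delta^0_2$ colorings.

\begin{proposition}\label{prop:delta2}
Let $F:A^{<M}\to\ell$ with $F\leq_TX'$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\ell=2$ and $|A|=1$;
\item[(b)] $\ell=2$, $\Gamma=\BSig_2$ and $M[X]\models\neg\ISig_2$;
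\item[(c)] $\Gamma$ has level at least 3.
\end{enumerate}
Then there is an ordered $\omega$-variable word $V$ which preserves $\Gamma$ and such that $F$ is constant on $\{V[u]:u\in A^{<M}\}$.
\end{proposition}
\begin{proof}
We work in the ordered setting. In case (b), $M[X']\models\neg\ISig_1$, so we take $C$ and $b$ from (F4) and let $K=2^b$. In all cases, apply Proposition~\ref{prop:system} to a constant coloring and $\D_0$, obtaining $Z$ and $(n_j,\F_j)_{j\in J}$. Note that $F\leq_TZ$. It suffices to find a selection $G$ such that $M[Z\oplus G]\models\RCA_0^*+\Gamma^-$ and $F$ is constant on the union of the sets $[G\uh p]$, for $p$ a pivot of $G$.

\smallskip
\emph{Cases (a) and (b).} We first find $v_j\in\F_j$ and $i_j<2$, for $j\in J$, such that $F$ has value $i_j$ on $[(v_0\cdots v_j)\uh p]$ for each pivot $p$ of $v_j$.

In case (a) there is only one word of each length, so it is enough to let $v_j$ be the least $F$-regular member of $\F_j$. This sequence lies in $M[Z]$.

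In case (b) every block meets $C$, so every $k\in J$ is less than $b$. All the $\F_j$ are $2^b$-large, so Lemma~\ref{lem:product} provides a sequence $(v_j,i_j)_{j<k}$ with the desired property for each $k\in J$. By (F2) and Lemma~\ref{lem:compact}, a full sequence exists in an $\omega$-extension of $M[Z]$ satisfying $\WKL_0^*$. That extension satisfies $\Gamma^-=\BSig_1$.

In both cases, one color $i<2$ equals $i_j$ for cofinally many $j\in J$. Replacing $v_j$ by $v_j^0$ whenever $i_j\neq i$ gives the required selection.

\smallskip
\emph{Case (c).} Now $\Gamma^-$ has level at least 2, so $M[Z]\models\RCA_0$ and $J=M$. We apply Proposition~\ref{prop:system} a second time, one jump higher.

For each $j$, let $r_j$ map the constant segments on $[n_j,n_{j+1})$ to leaves of members of $\F_j$, by fixing all such leaves and sending everything else to the least one. Write a word $s$ with $n_j\leq|s|<n_{j+1}$ as $s_0\cdots s_{j-1}s'$, where $s_k$ occupies $[n_k,n_{k+1})$, and let
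\[
r(s)=r_0(s_0)\cdots r_{j-1}(s_{j-1})\,s'.
\]
Let $\D$ be the set which Lemma~\ref{lem:dense1} associates with $(\F_j)_{j\in M}$. It is dense in every $\omega$-extension of $M[Z]$ satisfying $\RCA_0$. Apply Proposition~\ref{prop:system} to $F\circ r$ and $\D$, with $Z$ and $\Gamma^-$ in place of $X$ and $\Gamma$. The least selection $H$ of the new system is a concatenation of members of $\D$. It is $(F\circ r,i)$-homogeneous for some color $i$, and $M[H\oplus Z]\models\RCA_0+\Gamma^-$.

Call $j$ \emph{active} if the restriction of $H$ to $[n_j,n_{j+1})$ belongs to $\F_j$ and none of its variables occurs later in $H$. This can be decided by reading $H$ up to the first pivot $\geq n_{j+1}$. Unboundedly many $j$ are active, by the definition of $\D$. Let $H^0$ be $H$ with all variables replaced by $0$. For active $j$, let $v_j$ be the restriction of $H$ to $[n_j,n_{j+1})$. For the other $j$, let $v_j$ be the image under $r_j$ of the restriction of $H^0$. Then $G=v_0v_1\cdots$ is a selection of the first system, and $G\leq_TH\oplus Z$.

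Let $p$ be a pivot of $G$, so that $p$ lies in an active block, and let $t\in[G\uh p]$. Let $s\in A^p$ agree with $t$ on the active blocks and with $H^0$ elsewhere. A variable of $H$ which occurs in an active block occurs only in that block, so $s\in[H\uh p]$. Moreover $r(s)=t$. Therefore $F(t)=F(r(s))=i$.
\end{proof}

\begin{corollary}\label{cor:csl}
In each of the cases (a), (b), (c), every $\ell$-coloring $f\leq_TX$ of the 1-variable words over $A$ has a $\CSL^1$-solution which preserves $\Gamma$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:ovw}, take $W$ preserving $\Gamma$ such that $u\mapsto f(W[u])$ is stable. Its limit $F$ is $\Delta^0_2(W\oplus X)$. The case hypothesis still holds for $W\oplus X$, so Proposition~\ref{prop:delta2} gives $V$ and $i$ such that $M[V\oplus W\oplus X]\models\RCA_0+\Gamma$ and $F(V[\sigma])=i$ for all $\sigma$. We work in this model.

Let $f_1(u)=f(W[V[u]])$. Since $V[\sigma{\star}\tau]$ has the form $V[\sigma]{\star}\tau'$ with $|\tau'|\geq|\tau|$, the coloring $f_1$ is stable with constant limit $i$. Let $q_0=0$. Let $q_{k+1}$ be the least $q>q_k$ such that $f_1(u)=i$ for all $u$ of length $q$ whose first $\star$ is at a position $\leq q_k$. It exists by $\BSig_2$. Let $U$ have $x_k$ at position $q_k$ and $0$ elsewhere. Then $f_1(U[u])=i$ for every 1-variable word $u$. Substituting $U$ into $V$, and the result into $W$, gives a solution.
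\end{proof}

\section{Tree theorem for pairs}\label{sec:tree}

If $\CSig_3$ fails, boundedly many $\Delta^0_2$ approximations suffice to guess any finite set. We guess an antichain of the homogeneous tree and, on long intervals of lengths, give the wrong color to the cone above one of its nodes. The tree is then so sparse that it computes the jump.

Guessing from a failure of the cardinality scheme goes back to Seetapun and Slaman~\cite{seetapun}, and diagonalization in incomparable cones is used by Corduan, Groszek and Mileti~\cite{cgm}. The case distinction below follows the proof by Ko{\l}odziejczyk, Kowalik and Yokoyama~\cite{kky} that $\RCA_0^*+\RT^2_2$ implies $\mathsf{C}\Sigma_2$. Its first case is known~\cite{kaye,kky}, and is included for completeness.

\begin{lemma}[Folklore, $\RCA_0$]\label{lem:antichain}
Given a list of $r$ finite antichains of $2^{<\NN}$, each of size at least $r$, one can choose a string from each so that the chosen strings are pairwise incomparable.
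\end{lemma}
\begin{proof}
Take a longest string $\sigma$ in their union, and choose it for one antichain containing it. Each other antichain has at most one member comparable with $\sigma$, since such a member is a prefix of $\sigma$. Delete these members and repeat.
\end{proof}

\begin{proposition}\label{prop:card}
$\RCA_0+\TT^2_2\vdash\CSig_3$.
\end{proposition}
\begin{proof}
Let $\mathcal M$ be a countable model of $\RCA_0+\TT^2_2$ with first-order part $M$. It satisfies $\RT^2_2$~\cite{chm}, hence $\BSig_2$~\cite{hirst}. Suppose that \eqref{eq:card} holds for $a$ and
\[
\varphi(x,e)\equiv\exists u\,\forall v\,\theta(x,e,u,v),
\]
where $\theta$ is $\Sigma^0_1$ with set parameter $X$. By (F1), $M[X']\models\RCA_0^*$, and $\theta$ defines a set of $M[X']$.

\smallskip
\emph{Case 1: $M[X']\models\neg\ISig_1$.} Work in $M[X']$, and take $C$ and $b$ from (F4). Let $\theta^*(x,e,c,d)$ be $\exists u<c\,\forall v<d\ \theta(x,e,u,v)$. By $\BSig_1$, $\varphi(x,e)$ is equivalent to $\exists c\in C\,\forall d\in C\ \theta^*(x,e,c,d)$. Say that $x$ and $x'$ \emph{agree up to $y$} if
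\[
\theta^*(x,e,c,d)\leftrightarrow\theta^*(x',e,c,d)\quad\text{for all $e<a$ and $c,d\in C\cap[0,y]$.}
\]
For each $y$, the finite pigeonhole principle gives two distinct numbers $\leq2^{ab^2}$ which agree up to $y$. By $\BSig_1$, a single such pair $x,x'$ agrees up to every $y$. Then $\varphi(x,e)\leftrightarrow\varphi(x',e)$ for all $e<a$, contradicting \eqref{eq:card}.

\smallskip
\emph{Case 2: $M[X']\models\ISig_1$.} We first define a coloring in $M[X']$. Let $\mu_0=0$, and let $\mu_{k+1}$ be the least $s>\mu_k$ such that all elements of $X'$ below $\mu_k$ are enumerated by stage $s$. For $e<a$, let $\psi_k(e)$ be the first coordinate of the least pair $\langle x,u\rangle\leq k$ such that $\forall v\leq k\ \theta(x,e,u,v)$, if there is one.

If $\varphi(x,e)$ holds, then $\psi_k(e)=x$ for all large $k$. Indeed, by $\ISig_1$ there is a least pair $\langle x',u\rangle$ with $\forall v\,\theta(x',e,u,v)$, and $x'=x$ by \eqref{eq:card}. By $\BSig_1$, all smaller pairs are refuted below a common bound.

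For each $k$, let $E_k$ be the set of $e<a$ such that $\psi_k(e)$ codes an antichain of $2a$ binary strings. List each of these antichains twice and apply Lemma~\ref{lem:antichain}. We get strings $\sigma^k_{e,0},\sigma^k_{e,1}\in\psi_k(e)$, for $e\in E_k$, which are all pairwise incomparable. For $\mu_k\leq|\tau|<\mu_{k+1}$, let $F(\tau)=1$ if $\tau$ extends some $\sigma^k_{e,1}$, and $F(\tau)=0$ otherwise. Thus, for $e\in E_k$ and $i<2$,
\begin{equation}\label{eq:cones}
\tau\succeq\sigma^k_{e,i}\ \text{ and }\ \mu_k\leq|\tau|<\mu_{k+1}\quad\Longrightarrow\quad F(\tau)=i.
\end{equation}

The coloring $F$ is $\Delta^0_2(X)$. By the limit lemma, which holds under $\BSig_2$~\cite{hp}, it is the pointwise limit of an $X$-computable sequence of 2-colorings $F^s$. In $\mathcal M$, apply $\TT^2_2$ to $f(\sigma,\tau)=F^{|\tau|}(\sigma)$, and let $T$ be a solution of color $i$. Each node of $T$ has arbitrarily long extensions in $T$, so $F$ has value $i$ on $T$.

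Choose an antichain $P\subseteq T$ of size $2a$. By \eqref{eq:card}, there are $e<a$ and $k_0$ such that $\psi_k(e)$ is the code of $P$ for all $k\geq k_0$. Let $p(x)$ be the least $y$ such that every $\sigma\in P$ has an extension in $T$ with length in $[x,y]$. This function is total and belongs to $\mathcal M$.

Let $k\geq k_0$ and $\mu_k\leq x<\mu_{k+1}$. By \eqref{eq:cones}, the node $\sigma^k_{e,1-i}\in P$ has no extension in $T$ with length in $[\mu_k,\mu_{k+1})$. Hence $p(x)\geq\mu_{k+1}$, and the same reasoning applied to $p(x)$ gives $p(p(x))\geq\mu_{k+2}$. So, for every $x\geq\mu_{k_0}$, all elements of $X'$ below $x$ are enumerated by stage $p(p(x))$.

It follows that $X'$ belongs to $\mathcal M$, and therefore $M[X']\models\BSig_2$. Collection now gives $u^*$ such that for each $x\leq a$ there are $e<a$ and $u<u^*$ with $\forall v\,\theta(x,e,u,v)$. These triples $(x,e,u)$ form a bounded $\Pi^0_1(X')$ set, which is coded. Sending each $x$ to its least $e$ yields a coded injection from $a+1$ into $a$, a contradiction.
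\end{proof}

\section{Consequences and open questions}\label{sec:consequences}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:notisig} and~\ref{thm:bsig3}]
Suppose that the base theory does not prove $\forall Y\phi(Y)$, with $\phi$ arithmetic. Take a countable model of the base theory containing a counterexample $Y$. Let $X_0=Y$. For Theorem~\ref{thm:notisig}, where $\Gamma=\BSig_2$, join to $X_0$ a parameter for which $\ISig_2$ fails. Then $M[X_0]$ satisfies the base theory.

Build $X_0\leq_TX_1\leq_T\cdots$ with $M[X_s]\models\RCA_0+\Gamma$, such that each instance of one of the listed principles in some $M[X_s]$ has a solution in a later model. For weak K\"onig's lemma, use (F2). For $\OVW$ and $\CCSL^1$, use Proposition~\ref{prop:ovw}. For the Carlson-Simpson lemma, use Corollary~\ref{cor:csl}, in case (a), (b) or (c) respectively. The union of these models satisfies $\RCA_0+\Gamma$, the listed principles, and $\neg\phi(Y)$. A failure of $\ISig_2$ in $M[X_0]$ persists throughout.
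\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
The first assertion is Proposition~\ref{prop:card}. The instances of $\CSig_3$ without set parameters are $\Pi_5$ sentences. We recall why one of them is unprovable in $\RCA_0+\ISig_2$. By Paris and Kirby, there is a non-standard model $M\models\mathsf{I}\Sigma_2$ in which every element is $\Sigma_3$-definable without parameters (see~\cite[Section IV.1]{hp}). Let $\exists u\,\chi(e,x,u)$ be a universal $\Sigma_3$ formula, with $\chi\in\Pi_2$. Let $\varphi(x,e)$ say that $x$ is the first coordinate of the least pair $\langle x,u\rangle$ satisfying $\chi(e,x,u)$. In $M$ this is equivalent to a $\Sigma_3$ formula, and it satisfies \eqref{eq:card} for any non-standard $a$. So $M[\emptyset]\models\RCA_0+\ISig_2+\neg\CSig_3$.

It remains to recall why $\CSL^1_\ell(2)$ implies $\TT^2_\ell$. Given a coloring $f$ of comparable pairs, color $u=\sigma{\star}\tau$, where $\sigma\in2^{<\NN}$, by $f(\sigma,u[0])$. If $W$ is a solution, then $f(W[\alpha],W[\beta])$ is constant over the pairs with $\alpha0\preceq\beta$. Hence the words $W[0a_00a_1\cdots0a_{k-1}]$, for $k\in\NN$ and $a_0,\dots,a_{k-1}<2$, form a homogeneous copy of $2^{<\NN}$.
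\end{proof}

\begin{corollary}
Let $k\geq1$ and $\ell\geq2$ be standard. Then $\WKL_0+\Gamma+\OVW+\CSL^1_\ell(k)$ is $\Pi^1_1$-conservative over $\RCA_0+\Gamma$ if and only if $k=1$ or $\Gamma$ has level at least 3.
\end{corollary}
\begin{proof}
By iteration, $\CSL^1_\ell(k)$ is equivalent to $\CSL^1_2(k)$. For $k\geq2$ it implies $\CSL^1_2(2)$, by reading the extra letters as $0$. Apply Theorems~\ref{thm:main}, \ref{thm:negative} and~\ref{thm:bsig3}.
\end{proof}

\begin{corollary}
The theories $\RCA_0+\CSL^1$, $\RCA_0+\forall\ell\,\TT^2_\ell$ and $\RCA_0+\BSig_3$ have the same $\Pi^1_1$ consequences. Their first-order part is $\mathsf{B}\Sigma_3$.
\end{corollary}
\begin{proof}
The first theory implies the second. The second implies $\forall\ell\,\RT^2_\ell$, hence $\BSig_3$ by Hirst~\cite{hirst}. Apply Theorem~\ref{thm:bsig3}.
\end{proof}

\begin{corollary}
Every computable instance of $\CSL^1$ has a low$_3$ solution.
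\end{corollary}
\begin{proof}
Over the standard integers, the low basis theorem lets us take the extension in (F2) to consist of sets which are low over $X$. Proposition~\ref{prop:system} then yields $Z'\leq_TX''$, so its least selection is low$_2$ over $X$. This covers the cohesive step of Corollary~\ref{cor:csl}. In case (c) of Proposition~\ref{prop:delta2}, it gives $(G\oplus X)'''\leq_T(H\oplus Z)''\leq_TZ''\leq_TX'''$.
\end{proof}

\subsection{Open questions}

We have not axiomatized the first-order parts of $\TT^2_2$ and $\CSL^1_2$. By Theorem~\ref{thm:negative}, their $\Pi^1_1$ consequences over $\RCA_0$ include $\BSig_2+\CSig_3$. By Theorems~\ref{thm:notisig} and~\ref{thm:bsig3}, all these consequences are provable in $\RCA_0+\BSig_2+(\ISig_2\to\BSig_3)$. In particular, both first-order parts are incomparable with $\mathsf{I}\Sigma_2$, so neither is a level of the induction and collection hierarchy.

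\begin{question}
Do the first-order parts of $\RCA_0+\TT^2_2$ and $\RCA_0+\CSL^1_2$ coincide? Are they finitely axiomatizable?
\end{question}

A positive answer to the next question would show that the upper bound above is exact for $\CSL^1_2$.

\begin{question}
Does $\RCA_0+\ISig_2+\CSL^1_2$ prove $\BSig_3$?
\end{question}

\begin{thebibliography}{99}

\bibitem{cs} T.~J. Carlson and S.~G. Simpson. A dual form of Ramsey's theorem. \emph{Adv. Math.} 53 (1984), 265--290.

\bibitem{cjs} P.~A. Cholak, C.~G. Jockusch and T.~A. Slaman. On the strength of Ramsey's theorem for pairs. \emph{J. Symb. Log.} 66 (2001), 1--55.

\bibitem{chm} J.~Chubb, J.~L. Hirst and T.~H. McNicholl. Reverse mathematics, computability, and partitions of trees. \emph{J. Symb. Log.} 74 (2009), 201--215.

\bibitem{cgm} J.~Corduan, M.~J. Groszek and J.~R. Mileti. Reverse mathematics and Ramsey's property for trees. \emph{J. Symb. Log.} 75 (2010), 945--954.

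\bibitem{fkwy} M.~Fiori-Carones, L.~A. Ko{\l}odziejczyk, T.~L. Wong and K.~Yokoyama. An isomorphism theorem for models of Weak K\"onig's Lemma without primitive recursion. arXiv preprint, 2021.

\bibitem{hajek} P.~H\'ajek. Interpretability and fragments of arithmetic. In \emph{Arithmetic, Proof Theory, and Computational Complexity}, Oxford University Press, 1993, 185--196.

\bibitem{hp} P.~H\'ajek and P.~Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1998.

\bibitem{hirst} J.~L. Hirst. \emph{Combinatorics in Subsystems of Second Order Arithmetic}. PhD thesis, Pennsylvania State University, 1987.

\bibitem{hwang} Hwang, 2026. Cited from~\cite{patey}, where it is reference~20.

\bibitem{kaye} R.~Kaye. Constructing $\kappa$-like models of arithmetic. \emph{J. London Math. Soc.} 55 (1997), 1--10.

\bibitem{kky} L.~A. Ko{\l}odziejczyk, K.~W. Kowalik and K.~Yokoyama. How strong is Ramsey's theorem if the theory can be weak? \emph{J. Symb. Log.} 88 (2023), 620--639.

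\bibitem{lp24} Q.~Le Hou\'erou and L.~Levy Patey. $\Pi^0_4$ conservation of the Ordered Variable Word theorem. arXiv:2404.18749, 2024.

\bibitem{lp26} Q.~Le Hou\'erou and L.~Patey. $\Pi^0_4$ conservation of a Carlson-Simpson lemma for 1-variable words. arXiv:2607.28116, 2026.

\bibitem{liupatey} L.~Liu and L.~Patey. The reverse mathematics of the Ordered Variable Word theorem. arXiv:2606.12962, 2026.

\bibitem{patey} L.~Patey. The first-order part of the Ordered Variable Word theorem. arXiv:2610.27643, 2026.

\bibitem{seetapun} D.~Seetapun and T.~A. Slaman. On the strength of Ramsey's theorem. \emph{Notre Dame J. Formal Logic} 36 (1995), 570--582.

\bibitem{shelah} S.~Shelah. Primitive recursive bounds for van der Waerden numbers. \emph{J. Amer. Math. Soc.} 1 (1988), 683--697.

\bibitem{simpson} S.~G. Simpson. \emph{Subsystems of Second Order Arithmetic}. Second edition, Cambridge University Press, 2009.

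\bibitem{ss} S.~G. Simpson and R.~L. Smith. Factorization of polynomials and $\Sigma^0_1$ induction. \emph{Ann. Pure Appl. Logic} 31 (1986), 289--306.

\bibitem{sy} T.~A. Slaman and K.~Yokoyama. The strength of Ramsey's theorem for pairs and arbitrarily many colors. \emph{J. Symb. Log.} 83 (2018), 1610--1617.

\end{thebibliography}

\end{document}
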